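\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\excl}{\mathsf{excl}}
\newcommand{\cc}{\mathsf{c}}

\title{Short Proofs on the Obstructions for Block Elimination Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\cG$ be a non-trivial minor-closed class and let $\cG^{(k)}$ consist of the graphs at block elimination distance at most $k$ from $\cG$. Diner, Giannopoulou, Stamoulis, and Thilikos bounded the size of the minor obstructions of $\cG^{(k)}$ by an explicit function of $k$ and the size $s$ of a largest obstruction of $\cG$. They combined a known bound for apex classes with their own bound of $2s-1$ for the obstructions of the biconnected closure of $\cG$. We replace their argument by a one-step induction and the handshake lemma, and obtain $2s-2$. The same authors state that every outerplanar obstruction of $\cG^{(k+1)}$ is a parallel join or a triangular gluing of obstructions of $\cG^{(k)}$. We show that this is false, even when $\cG$ is the class of edgeless graphs. It becomes true if each piece may be one edge contraction away from an obstruction, and we give a short proof of an exact characterization along these lines.
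\end{abstract}

\section{Introduction}

One way to measure the distance of a graph from a class $\cG$ is to count the rounds of vertex deletions needed to reach $\cG$. In the \emph{elimination distance} of Bulian and Dawar~\cite{BD16}, a round removes one vertex from each connected component. When $\cG$ is minor-closed, so is the class of graphs at distance at most $k$, and its obstructions can be computed from those of $\cG$~\cite{BD17}.

\paragraph{Block elimination distance.}
Diner, Giannopoulou, Stamoulis, and Thilikos~\cite{DGST} let the rounds act on blocks. Write $\cA(\cG)$ for the graphs that are at most one vertex deletion away from $\cG$. Write $\cB(\cG)$ for the \emph{biconnected closure} of $\cG$, that is, the graphs with all their blocks in $\cG$. The graphs at \emph{block elimination distance} at most $k$ from $\cG$ form the class $\cG^{(k)}$, where
\[
\cG^{(0)}=\cB(\cG)\qquad\text{and}\qquad \cG^{(k+1)}=\cB(\cA(\cG^{(k)})).
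\]
For the class $\cE$ of edgeless graphs this is, up to an additive one, the parameter $\mathsf{td}_2$ of Huynh et al.~\cite{HJMSW}. There are two main statements in~\cite{DGST} on the obstructions of these classes.\footnote{Our comments on~\cite{DGST} refer to the arXiv text of March 2021. We have not compared it with the journal version.}
\begin{itemize}
\item[(I)] The size of the obstructions of $\cG^{(k)}$ is bounded by an explicit function of $k$ and the maximum size $s$ of an obstruction of $\cG$.
\item[(II)] Each outerplanar obstruction of $\cG^{(k+1)}$ arises from outerplanar obstructions of $\cG^{(k)}$ by one of two operations, parallel join and triangular gluing.
\end{itemize}

\paragraph{Our results.}
We first prove (I) in full (Theorem~\ref{thm:size}). As in~\cite{DGST}, the operation $\cA$ is handled by a theorem of Sau, Stamoulis, and Thilikos~\cite{SST}. The contribution of~\cite{DGST} is the treatment of $\cB$, and this is the part that we simplify. In Section~\ref{sec:closure} we show in half a page that the obstructions of $\cB(\cG)$ have at most $2s-2$ vertices. In~\cite{DGST} the bound $2s-1$ is deduced from a finer structural lemma. That lemma is incorrect as stated (Example~\ref{ex:deletions}), and we also prove a corrected form of it.

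Statement (II) cannot be proved, because it is false (Examples~\ref{ex:14} and~\ref{ex:49}). Theorem~\ref{thm:outer} replaces it by a necessary and sufficient condition with the same two operations, in which a piece may have one extra edge, joining its two points of attachment. The argument of~\cite{DGST} orients the weak dual and goes through seven claims. Ours chooses two minimal arcs on a circle and uses no outside result beyond Menger's theorem.

\paragraph{Related work.}
The closest earlier work on the operation $\cB$ is by Lemos and Oxley~\cite{LO04}; see~\cite{LO98} for matroids. For a minor-minimal $2$-connected graph $G$ with an $H$ minor, they determine the best linear bounds on $|E(G)|-|E(H)|$ in terms of the numbers of components and blocks of $H$. This already gives a bound linear in $s$, so our point is the brevity of the proof. The deletion--contraction alternative of Observation~\ref{obs:tutte} is due to Tutte~\cite{Tutte}. From~\cite{DGST} we keep the two operations, and the idea of showing that the branch sets of a minimal model are trees and comparing their sizes with numbers of components. The comparison itself, made there by a charging argument on a rooted family of subtrees, is made here by removing one leaf.

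\section{Definitions and preliminary results}

\paragraph{Graphs.}
Graphs are finite and simple. We write $G\setminus x$ for the deletion of a vertex, a vertex set, or an edge $x$, and $G/e$ for the contraction of an edge $e$. The number of components of $G$ is $\cc(G)$. A \emph{block-graph} is $K_1$, $K_2$, or a $2$-connected graph. The \emph{blocks} of $G$ are its maximal subgraphs that are block-graphs. An \emph{$H$-model} in $G$ is a family of disjoint non-empty connected vertex sets $X_v$, $v\in V(H)$, such that some edge joins $X_u$ to $X_v$ whenever $uv\in E(H)$. Such a model exists iff $H$ is a minor of $G$.

\paragraph{Classes and obstructions.}
A minor-closed class $\cG$ is \emph{non-trivial} if it contains $K_1$ and omits some graph. The set $\obs(\cG)$ of its \emph{obstructions}, the minor-minimal graphs outside $\cG$, is finite~\cite{RS}. We let $s(\cG)\geq2$ be the largest number of vertices of an obstruction. The class of graphs with no $H$ minor is $\excl(H)$. It is routine to check that $\cA(\cG)$ and $\cB(\cG)$ contain $\cG$ and are again non-trivial and minor-closed, and that $\cB(\cB(\cG))=\cB(\cG)$.

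\begin{observation}\label{obs:tutte}
Let $e=xy$ be an edge of a $2$-connected graph $G$.
\begin{enumerate}
\item[(1)] If $G\setminus\{x,y\}$ is connected, then $G/e$ is a block-graph.
\item[(2)] If $x$ and $y$ lie on a common cycle of $G\setminus e$, then $G\setminus e$ is $2$-connected.
\item[(3)] If $G\setminus\{x,y\}$ is disconnected, then $x$ and $y$ both have a neighbor in each of its components, and $G\setminus e$ is $2$-connected.
\end{enumerate}
\end{observation}

\begin{proof}
Only the new vertex can be a cut-vertex of $G/e$, which gives (1). A cut-vertex of $G\setminus e$ must separate $x$ from $y$, which gives (2). In (3), the neighbors exist because $G$ has no cut-vertex, and two of the components provide the cycle required by (2).
\end{proof}

\section{The size of the obstructions}

The following lemma is proved in Section~\ref{sec:closure}.

\begin{lemma}\label{lem:closure}
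Every non-trivial minor-closed class $\cG$ satisfies $s(\cB(\cG))\leq 2s(\cG)-2$.
\end{lemma}

For apex classes we use the case of one apex vertex of~\cite[Theorem~1]{SST}, in the same form as~\cite{DGST}. The function is expressed in~\cite{SST} in terms of the bound in the Unique Linkage Theorem.

\begin{proposition}[\cite{SST}]\label{prop:apex}
There is an explicit non-decreasing function $g$ such that every non-trivial minor-closed class $\cG$ satisfies $s(\cA(\cG))\leq g(s(\cG))$.
\end{proposition}

\begin{theorem}\label{thm:size}
Let $f(0,s)=2s-2$ and $f(k+1,s)=2g(f(k,s))-2$. For every non-trivial minor-closed class $\cG$ and every $k\geq0$, each obstruction of $\cG^{(k)}$ has at most $f(k,s(\cG))$ vertices.
\end{theorem}

\begin{proof}
The case $k=0$ is Lemma~\ref{lem:closure}. The same lemma and Proposition~\ref{prop:apex} give
$s(\cG^{(k+1)})\leq 2s(\cA(\cG^{(k)}))-2\leq 2g(s(\cG^{(k)}))-2$, and the theorem follows by induction.
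\end{proof}

Hence $\obs(\cG^{(k)})$ can be computed from $\obs(\cG)$ and $k$ by exhaustive search. Minor testing~\cite{KKR} then gives the constructive quadratic-time algorithm of~\cite{DGST} for membership in $\cG^{(k)}$.

Any proof of Theorem~\ref{thm:size} must include a bound for apex classes. Indeed, if $\cB(\cG)=\cG$, as for planar graphs, then every $2$-connected obstruction of $\cA(\cG)$ is an obstruction of $\cG^{(1)}$.

\section{Obstructions of the biconnected closure}\label{sec:closure}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Let $G\in\obs(\cB(\cG))$. Some block of $G$ is not in $\cG$, and by minimality this block is $G$. So $G$ has a minor $H\in\obs(\cG)$, and
\begin{equation}\label{eq:min}
\text{among the proper minors of $G$, no block-graph has an $H$ minor.}
\end{equation}
Let $h=|V(H)|\geq2$. We show that $|V(G)|\leq 2h-2$, and may assume that $G$ is $2$-connected. As $G$ is connected, it has an $H$-model whose sets $X_v$ partition $V(G)$.

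Let $e=xy$ be an edge inside some $X_v$. Since $G/e$ has an $H$ minor, \eqref{eq:min} and Observation~\ref{obs:tutte}(1) show that $G\setminus\{x,y\}$ is disconnected. Then $G\setminus e$ is $2$-connected, so by~\eqref{eq:min} the deletion of $e$ destroys the model. Thus every edge of $G[X_v]$ is a bridge of it, and $G[X_v]$ is a tree.

\medskip
\noindent\emph{Claim: $\cc(G\setminus Y)\geq|Y|$ for every non-empty connected set $Y\subseteq X_v$.}

\smallskip
\noindent\emph{Proof of Claim:} This is clear if $|Y|=1$. Otherwise, let $y$ be a leaf of the tree $G[Y]$ and let $x$ be its neighbor in $Y$. By Observation~\ref{obs:tutte}(3), $y$ has neighbors in two different components of $G\setminus\{x,y\}$. These neighbors are outside $Y$, because $y$ is a leaf, so they lie in different components of $G\setminus Y$. Putting $y$ back merges these components. By induction,
$\cc(G\setminus Y)>\cc(G\setminus(Y\setminus\{y\}))\geq|Y|-1$.\hfill$\diamond$

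\medskip
Contract each $X_v$ to a vertex $v$. This gives a connected graph $Q$ on $V(H)$. If $T$ is a spanning tree of $Q$, then
\begin{equation}\label{eq:count}
|X_v|\;\leq\;\cc(G\setminus X_v)\;=\;\cc(Q\setminus v)\;\leq\;\deg_T(v).
\end{equation}
Summing over $v$ yields $|V(G)|\leq 2|E(T)|=2h-2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:size}. The rest of the section concerns the lemma of~\cite[Section~5]{DGST}, which asserts that $G$ can be turned into $H$ by at most $b-1$ edge deletions and $b-1$ contractions, where $b$ is the number of blocks of $H$. The following correction is not needed elsewhere. For connected $H$, its total of $3(b-1)$ operations agrees with the bound of~\cite{LO04}.

\begin{corollary}\label{cor:operations}
Let $G$ and $H$ be as in the proof above. Suppose that $H$ has $b$ blocks and $c$ components, and let $t=b+c-2$. Then $H$ is obtained from $G$ by at most $2t+c-1$ edge deletions and at most $t$ contractions.
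\end{corollary}

\begin{proof}
The case $G=K_2$ is trivial. Adding $c-1$ edges of $Q$ makes $H$ connected, adds at most $c-1$ blocks, and preserves~\eqref{eq:min}. So it suffices to treat $c=1$, where $t=b-1$.

As $H$ is a spanning subgraph of $Q$, \eqref{eq:count} shows that the trees $G[X_v]$ have at most $\sum_v(\cc(H\setminus v)-1)=t$ edges in total. Let $M$ consist of these trees and one edge of $G$ for each edge of $H$. Contracting the trees turns $M$ into $H$, and each contraction lowers the number of blocks by at most one. Hence $M$ has at most $2t+1$ blocks. Now add the other edges of $G$ to $M$ one at a time. By~\eqref{eq:min} and Observation~\ref{obs:tutte}(2), no such edge has both ends in one block of the current graph. So each of them lowers the number of blocks, and there are at most $2t$ of them.
\end{proof}

\begin{example}\label{ex:deletions}
The bound of $b-1$ deletions fails even for connected $H$. Take two disjoint five-vertex paths $P,P'$ with middle vertices $p,p'$. Form $H$ by adding a vertex adjacent to all their vertices except $p$ and $p'$, so that $b=2$. Form $G$ by adding instead two adjacent vertices $x,x'$, with $x$ adjacent to $p'$ and to $V(P)\setminus\{p\}$, and $x'$ adjacent to $p$ and to $V(P')\setminus\{p'\}$.

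The graph $G$ is $2$-connected and has one more vertex than $H$. Its vertices $x,x'$ have degree $6$ and all others have degree at most $3$, while $H$ has a vertex of degree $8$. So the only way to obtain $H$ is to contract $xx'$ and to delete both $xp'$ and $x'p$. Any non-empty subset of these three operations creates a cut-vertex. Thus $G\in\obs(\cB(\excl(H)))$, and two deletions are needed.
\end{example}

\section{Outerplanar obstructions}

Fix a non-trivial minor-closed class $\cH$ with $\cB(\cH)=\cH$, such as $\cG^{(k)}$, and let $\cH^+=\cB(\cA(\cH))$. Call a graph \emph{good} if it is in $\cH$ and \emph{bad} otherwise. We repeatedly use the fact that the union of two good graphs sharing at most one vertex is good.

A bad graph $Z$ is \emph{critical} if all its proper subgraphs are good. It is then a block-graph on at least two vertices. An edge $e$ of $Z$ is \emph{slack} if $Z/e$ is bad. Thus the obstructions are the critical graphs with no slack edge. If $e$ is slack, then $Z/e$ is a block-graph. Otherwise, by Observation~\ref{obs:tutte}(1), $Z$ would be the union of two proper subgraphs meeting only in $e$ and its ends, and $Z/e$ would be good. We use the words critical and slack for other classes in the same way.

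Consider disjoint block-graphs $Z_i$, the \emph{pieces}, each with two distinct \emph{terminals} $a_i,b_i$.
\begin{itemize}
\item A \emph{long join} of $Z_1,Z_2$ is obtained by adding two disjoint new paths, the \emph{links}, from $a_1$ to $a_2$ and from $b_1$ to $b_2$. It is a \emph{parallel join} if both links are single edges.
\item The \emph{triangular gluing} of $Z_1,Z_2,Z_3$ is obtained by identifying $b_1$ with $a_2$, $b_2$ with $a_3$, and $b_3$ with $a_1$.
\end{itemize}
We call either result a \emph{composition} of the pieces.

\begin{observation}\label{obs:bad}
A composition of bad pieces is not in $\cH^+$, since it is $2$-connected and each of its vertices is avoided by some piece.
\end{observation}

\begin{lemma}\label{lem:arcs}
Every outerplanar graph $G\notin\cH^+$ has a subgraph that is a composition of critical graphs.
\end{lemma}

\begin{proof}
Passing to a block, we may assume that $G$ is a block-graph and $G\setminus v$ is bad for every vertex $v$. In particular, $G$ is $2$-connected. If $G$ has two disjoint critical subgraphs, Menger's theorem extends them to a long join. So assume that any two bad subgraphs meet.

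Place the vertices on a circle so that the edges are non-crossing chords. Let $[a,b]$ be the clockwise arc of vertices from $a$ to $b$, with round brackets for omitted ends. We identify an arc with the subgraph it induces. Suppose that $[a,b]$ is a minimal bad arc. Then
\begin{equation}\label{eq:arc}
\text{no vertex $w\in(a,b)$ has a neighbor outside $[a,b]$.}
\end{equation}
Indeed, such an edge would cross any edge between $[a,w)$ and $(w,b]$. So $[a,b]$ would be the union of the good graphs $[a,w]$ and $[w,b]$, which share only $w$.

Choose a minimal bad arc $[a,b]\neq V(G)$. By~\eqref{eq:arc}, the bad graph $G\setminus a$ is the union of $(a,b]$ and $[b,a)$, which share only $b$. The first is good, so $[b,a)$ is bad. A minimal bad subarc of $[b,a)$ must meet $[a,b]$, so it has the form $[b,c]$ with $c\neq a,b$. By~\eqref{eq:arc} for both arcs, the bad graph $G\setminus b$ consists of $[c,a]$, the good graph $[a,b)$ attached at $a$, and the good graph $(b,c]$ attached at $c$. Hence $[c,a]$ is bad.

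Take a critical subgraph in each of $[a,b]$, $[b,c]$, and $[c,a]$. Any two of them meet, and they can meet only at the common end of their arcs. Their union is therefore a triangular gluing.
\end{proof}

The next lemma extends the result of~\cite{DGST} that the two operations produce obstructions from obstructions.

\begin{lemma}\label{lem:slack}
Suppose that $K_2\in\cH$, and let $G$ be a composition of critical graphs $Z_i$. Then $G$ is critical for $\cH^+$. Its slack edges are exactly the slack edges of the pieces $Z_i$ other than $a_ib_i$, and the edges of links of length at least two.
\end{lemma}

\begin{proof}
The graph $G$ is a composition of bad pieces, and so is $G/e$ for each listed edge $e$. By Observation~\ref{obs:bad}, these graphs are outside $\cH^+$. It remains to show that deleting any edge, or contracting an unlisted edge, gives a graph in $\cH^+$.

Suppose that $e$ is on a link. The blocks of $G\setminus e$ are $Z_1$, $Z_2$, and single edges, all of which are in $\cA(\cH)$. If $e$ is a whole link, deleting the new vertex from $G/e$ leaves proper subgraphs of $Z_1$ and $Z_2$ joined by a path, which is a good graph.

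Suppose now that $e\in E(Z_i)$, and let $R$ be the union of the other pieces and the links. In a long join, let $v$ be a terminal of the other piece. In a triangular gluing, let $v$ be the common vertex of the other two pieces. Then $R\setminus v$ is good and has $a_i$ and $b_i$ in different components. So attaching $R\setminus v$ to a good graph at $a_i$ and $b_i$ gives a good graph. Hence $G\setminus e\in\cA(\cH)$, and $G/e\in\cA(\cH)$ if $e$ is not slack in $Z_i$. Finally, if $e=a_ib_i$, then $G/e$ is the union of two graphs that share only the new vertex $w$. One is $Z_i/e$, which becomes good on deleting $w$, and the other becomes good on deleting $v$. So $G/e\in\cH^+$.
\end{proof}

The assumption $K_2\in\cH$ excludes only $\cH=\cE$. In that case $\cH^+$ is the class of forests, and its only obstruction $K_3$ is the triangular gluing of three copies of $K_2$.

\begin{theorem}\label{thm:outer}
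Let $\cG$ be a non-trivial minor-closed class and let $k\geq0$, with $\cG^{(k)}\neq\cE$. An outerplanar graph belongs to $\obs(\cG^{(k+1)})$ if and only if it is a parallel join or a triangular gluing of graphs $Z_i$ that are critical for $\cG^{(k)}$ and have no slack edge except possibly $a_ib_i$. For each such piece, $Z_i$ or $Z_i/a_ib_i$ is an outerplanar obstruction of $\cG^{(k)}$.
\end{theorem}

\begin{proof}
Let $\cH=\cG^{(k)}$. An outerplanar obstruction of $\cH^+$ is critical for $\cH^+$, so by Lemma~\ref{lem:arcs} and Observation~\ref{obs:bad} it is itself a composition of critical graphs. By Lemma~\ref{lem:slack}, such a composition is an obstruction exactly when all links are single edges and no piece has a slack edge other than $a_ib_i$.

If $Z_i$ has no slack edge, it is an obstruction. Otherwise $Z_i/a_ib_i$ is bad. Each of its proper minors is a minor of a proper subgraph of $Z_i$ or of some $Z_i/e$ with $e\neq a_ib_i$, and so is good.
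\end{proof}

The same argument gives a recursion over all levels. The outerplanar critical graphs for $\cG^{(k+1)}$ are precisely the outerplanar compositions of critical graphs for $\cG^{(k)}$, and Lemma~\ref{lem:slack} tells which of them are obstructions.

\paragraph{The extra edge is necessary.}
It is stated in~\cite[Section~6]{DGST}, without a separate proof, that if a parallel join or a triangular gluing is an obstruction, then so are its pieces. This fails when $a_ib_i$ is slack, and (II) fails with it. In the examples below, the terminals of each piece are the ends of an edge of its outer cycle. The parallel join is then outerplanar, and all other outer edges of the pieces remain outer.

\begin{example}\label{ex:14}
Let $S$ be the triangular gluing of three triangles and let $\cG=\excl(S)$. As $S$ is $2$-connected, $\cG^{(0)}=\cG$. Let $Z$ be a $4$-cycle with a new triangle built on three of its edges, and let $ab$ be the fourth edge. Then $Z/ab=S$. Both $S$ and $Z$ have cycle rank $4$. Deleting any edge of $Z$, or contracting any edge other than $ab$, lowers the cycle rank and so destroys the $S$ minor. Thus $Z$ is critical and $ab$ is its only slack edge.

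By Theorem~\ref{thm:outer}, the parallel join of two copies of $Z$ at $(a,b)$, shown in Figure~\ref{fig:14}, is an obstruction of $\cG^{(1)}$. It has $14$ vertices, whereas the two operations applied to copies of $S$ give $12$ or $15$ vertices.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \m in {1,-1}{
\begin{scope}[xscale=\m]
\draw (0.5,0.5)--(1.5,0.5)--(1.5,-0.5)--(0.5,-0.5);
\draw (0.5,0.5)--(1,1.15)--(1.5,0.5)--(2.15,0)--(1.5,-0.5)--(1,-1.15)--(0.5,-0.5);
\draw[line width=2pt] (0.5,0.5)--(0.5,-0.5);
\foreach \x/\y in {0.5/0.5,0.5/-0.5,1.5/0.5,1.5/-0.5,1/1.15,1/-1.15,2.15/0}
  \fill (\x,\y) circle (2.2pt);
\end{scope}}
\draw (-0.5,0.5)--(0.5,0.5) (-0.5,-0.5)--(0.5,-0.5);
\end{tikzpicture}
\caption{The obstruction of Example~\ref{ex:14}. Each bold edge is slack in its piece, but contracting it in the whole graph creates a cut-vertex.}
\label{fig:14}
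\end{figure}

\begin{example}\label{ex:49}
Statement (II) also fails for $\cG=\cE$, and with $k\geq1$. Recall that $\obs(\cE^{(1)})=\{K_3\}$. Let $T_1=K_3$ and let $T_{j+1}$ be a parallel join of two copies of $T_j$. By Lemma~\ref{lem:slack}, $T_j$ is an obstruction of $\cE^{(j)}$, and it has $3\cdot2^{j-1}$ vertices.

Let $F_1$ be a $4$-cycle with edges $e_1,\dots,e_4$. It is critical for $\cE^{(1)}$ and all its edges are slack. For $j=1,\dots,4$, let $F_{j+1}$ be a parallel join of $F_j$ and $T_j$, where the terminals of $F_j$ are the ends of $e_j$. By Lemma~\ref{lem:slack}, $F_j$ is critical for $\cE^{(j)}$ and its slack edges are the $e_i$ with $i\geq j$. Hence $F_5$ is an outerplanar obstruction of $\cE^{(5)}$, with $4+3+6+12+24=49$ vertices.

Both operations preserve divisibility of the number of vertices by $3$. If (II) held for $k=1,\dots,4$, the order of every outerplanar obstruction of $\cE^{(5)}$ would therefore be a multiple of $3$, and $49$ is not.
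\end{example}

\section{A question on the growth of the obstructions}

If the outerplanar obstructions of $\cG^{(k)}$ have at most $n\geq2$ vertices, then each piece in Theorem~\ref{thm:outer} has at most $n+1$. So those of $\cG^{(k+1)}$ have at most $\max\{2n+2,3n\}=3n$ vertices. Together with Lemma~\ref{lem:closure}, this bounds the outerplanar obstructions of $\cG^{(k)}$ by $3^k(2s(\cG)-2)$, without using Proposition~\ref{prop:apex}. The general bound of Theorem~\ref{thm:size} iterates $g$ and is far larger. For fixed $\cG$, is $s(\cG^{(k)})$ bounded by a tower of exponentials in $k$ of fixed height?

\end{document}
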